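# Peeling Edges in Distributed Networks: The Round Complexity of Truss Decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-truss of a graph is its largest subgraph in which every edge lies in at least $k$ triangles. It is the edge analogue of the $k$-core. Core numbers can be computed in $O(n)$ rounds of the CONGEST model, but for trusses, to the best of our knowledge, nothing better was known than collecting the whole graph at one node, which can take $\Theta(n^2)$ rounds. In this paper, we determine the randomized round complexity of truss decomposition up to a subpolynomial factor, for every diameter $D\ge 6$.

First, we give an algorithm that computes the truss numbers of all edges in $\widetilde O(\min\{n\sqrt D,\,n^{4/3}\})$ rounds. Then, we show that $\min\{n\sqrt D,\,n^{4/3}\}/2^{O(\sqrt{\log n})}$ rounds are necessary, even to compute a single $k$-truss for a constant $k$. The lower bound is unconditional. The complexity is therefore $n^{1\pm o(1)}$ at diameter $6$ and $n^{4/3\pm o(1)}$ in general.

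## 1 Introduction

The *truss decomposition* [Coh08, WC12] is a standard tool for finding the cohesive parts of a network. It gives each edge a number that measures how deeply the edge is embedded among triangles. It is used to detect communities and to filter the search for cliques [BFH20]. Because the networks in these applications are large, there has been steady interest in distributed algorithms for it [Coh09, CCC14, SSP18].

Both cores and trusses are computed by *peeling*. For the $k$-core one repeatedly deletes a vertex with fewer than $k$ neighbors. For the $k$-truss one repeatedly deletes an edge that lies in fewer than $k$ triangles. The first process has at most $n$ steps, and it gives an $O(n)$-round algorithm in the CONGEST model (see [CSS21, BCF+26]). The second can have close to $n^2$ steps, each caused by the previous one. This leaves the round complexity of trusses anywhere between the diameter and $n^2$. Closing this gap is the focus of this paper.

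An example shows what is at stake. Take two dense regions joined by a corridor of width $d$ and length $n/d$. The corridor carries about $d^2$ messages per round, so sending one region to the other takes $n^2/d^2$ rounds. Suppose instead that each region peels its own edges and reports only the deletions that affect the corridor. The regions may then trigger each other $d^2$ times, with a delay of $n/d$ each time, for a total of $nd$ rounds. When $d=n^{1/3}$, both strategies take $n^{4/3}$ rounds.

We show that this example captures the worst case. Every network can be partitioned so that a combination of the two strategies takes $\widetilde O(n^{4/3})$ rounds. Conversely, there are corridors on which no algorithm does substantially better.

**Outline.** Section 2 contains the definitions and the published tools that we use. Section 3 states our results and sketches their proofs. Section 4 constructs the partition, and Section 5 uses it to compute truss numbers. Section 6 proves the lower bound.

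**Related Works.**

*Distributed Truss Decomposition.* Cohen [Coh09] gave a MapReduce algorithm. Chen, Chou and Chen [CCC14] and Sarıyüce, Seshadhri and Pinar [SSP18] gave iterative algorithms based on local updates. We are not aware of a subquadratic bound for any of them in CONGEST. The first step of the problem, enumerating triangles, takes $\widetilde O(n^{1/3})$ rounds [CPSZ21].

*Distributed Core Decomposition.* The closest work on lower bounds is by Blin et al. [BCF+26]. They prove that $k$-cores and degeneracy need $\widetilde\Omega(\sqrt n)$ rounds at logarithmic diameter and $\widetilde\Omega(n^{1/3})$ rounds at constant diameter. They also give a near-linear lower bound that assumes restricted local computation and that circuit evaluation has no polynomial parallel speedup. Our lower bound is for trusses and needs no assumption.

*Gathering.* Chang and Su [CS22] collect an expander at one of its high-degree vertices using random walks, and we use this as a subroutine. A recent algorithm for approximate vertex cover [MVC26] also partitions the network and collects each part at one vertex. Like our Lemma 4.4, it bounds cuts by considering the neighbors of a single vertex. Our application also needs a small radius and a trade-off between the time and the number of crossing edges, so we give a complete construction.

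## 2 Preliminaries

### 2.1 Graph Definitions

Graphs are simple and undirected. For a graph $K$ and $S\subseteq V(K)$, let $\bar S=V(K)\setminus S$, let $e_K(S)$ be the number of edges between $S$ and $\bar S$, and let $\mathrm{vol}_K(S)=\sum_{v\in S}\deg_K(v)$.

**Definition 2.1 (Truss).** The ***$k$-truss*** of a graph is the largest set $F$ of edges such that every edge of $F$ lies in at least $k$ triangles of $F$. The ***truss number*** $\tau(e)$ is the largest $k$ for which $e$ is in the $k$-truss.

We follow the convention of [BFH20]; many authors call this set the $(k+2)$-truss. It is what remains after repeatedly deleting edges that lie in fewer than $k$ triangles, in any order.

**Definition 2.2 (Expander).** A graph $X$ is a ***$\phi$-expander*** if $e_X(S)\ge\phi\min\{\mathrm{vol}_X(S),\mathrm{vol}_X(\bar S)\}$ for all $S\subseteq V(X)$.

### 2.2 The CONGEST Model

The network is a connected graph $G=(V,E)$ with $n$ nodes and diameter $D$. Nodes have distinct $O(\log n)$-bit identifiers and unlimited local computation. In each round, a node may send one *word* of $O(\log n)$ bits to each neighbor. To compute the $k$-truss or the truss decomposition, each node must learn the answer for its incident edges.

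In $O(D)$ rounds, all nodes can learn $n$ and a number $\hat D\in[D,2D]$. Any $M$ words can be broadcast to all nodes in $O(M+D)$ rounds. We write *whp* for "with probability at least $1-1/\mathrm{poly}(n)$", and $\widetilde O$ hides factors polylogarithmic in $n$.

### 2.3 Tools

**Theorem 2.3 (Expander Decomposition [CS20]).** *For some $\phi=1/\mathrm{polylog}(n)$, there is a $\mathrm{polylog}(n)$-round algorithm that whp finds vertex-disjoint $\phi$-expander subgraphs that together contain at least half of the edges.*

We apply this theorem to subgraphs of $G$, one component at a time. A component with at most $\sqrt n$ vertices is instead collected and decomposed at one node in $O(n)$ rounds. The failure probability is then polynomially small in $n$.

**Lemma 2.4 (Mixing [JS89]).** *After $O(\phi^{-2}\log n)$ steps, the lazy random walk on a $\phi$-expander $X$ with at most $n$ vertices is at each vertex $v$ with probability at least $\deg_X(v)/(4|E(X)|)$.*

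**Lemma 2.5 (Max-Flow Min-Cut).** *Let an undirected graph have integer edge capacities and integer supplies $b(v)$ that sum to zero. If $|b(S)|$ is at most the capacity of the cut $(S,\bar S)$ for every $S$, then there is an acyclic integral flow, within the capacities, with net outflow $b(v)$ at each $v$.*

A *parallel decision tree* queries a batch of input bits in each round. Its *depth* is its number of rounds, and its *query complexity* is the largest total number of queries that it makes. For $x,y\in(\{0,1\}^b)^p$, let $\mathrm{IP}(x,y)\in\{0,1\}^p$ be the string of blockwise inner products modulo $2$. The next theorem is [CFK+21, Theorem 5.1], specialized to this gadget.

**Theorem 2.6 (Lifting [CFK+21]).** *There is a constant $c_0$ for which the following holds whenever $b\ge c_0\log p$. Take a public-coin protocol on inputs $x,y\in(\{0,1\}^b)^p$ that has $\rho$ messages and at most $C\le 2bp$ bits. Then there is a randomized parallel decision tree of depth $\rho$ and query complexity $O(C/b+1)$ that, on input $z\in\{0,1\}^p$, outputs a transcript. Its distribution is within statistical distance $2^{-\Omega(b)}$ of the transcript of the protocol on a uniformly random input from $\mathrm{IP}^{-1}(z)$.*

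We also use Behrend's construction, whose proof is recalled in Appendix A.

**Lemma 2.7 (Behrend Sets [Beh46]).** *Fix a constant $\chi_0$. For every $s$, there is a set $\Sigma$ of $s$ nonnegative integers, each at most $s\,2^{O(\sqrt{\log s})}$, with the following property. If $\sigma,\sigma',\sigma''\in\Sigma$ and $i\sigma+j\sigma'=(i+j)\sigma''$ for some integers $1\le i,j\le\chi_0$, then $\sigma=\sigma'=\sigma''$.*

## 3 Our Contributions and Technical Overview

Our first result is a subquadratic algorithm.

**Theorem 3.1 (Truss Decomposition).** *There is a randomized CONGEST algorithm that whp computes the truss number of every edge in $\widetilde O(\min\{n\sqrt D,\,n^{4/3}\})$ rounds.*

Given a budget of $T\ge n$ rounds, we split the network into parts. Each part has a leader that learns all edges incident to the part. Only $\widetilde O(n^2/T)$ edges join different parts, and every node is within distance $\widetilde O(\sqrt T)$ of its leader. Both bounds come from requiring each part to lie in a subgraph with edge expansion about $n/T$, measured against the number of vertices.

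Each leader then peels its own part without communication. The difficulty is that a crossing edge can lose many triangles on both sides before it is deleted. The two leaders report only when the remaining slack has halved, so each crossing edge causes polylogarithmically many reports. The total time is $\widetilde O(T+(n^2/T)\min\{D,\sqrt T\})$, and we choose $T$ to balance the two terms.

Our second result shows that this trade-off is inherent.

**Theorem 3.2 (Lower Bound).** *Fix an integer $k\ge6$, let $n$ be sufficiently large, and let $D\ge6$. Any algorithm that computes the $k$-truss with probability at least $2/3$ on all $n$-node networks of diameter at most $D$ needs*
$$\frac{\min\{n\sqrt D,\;n^{4/3}\}}{2^{O(\sqrt{\log n})}}$$
*rounds. This holds even with shared randomness.*

We place Alice and Bob at the two ends of a corridor and make the peeling process follow a pointer through a sequence of large tables. The pointer must cross the corridor once per table, and the corridor is too narrow to carry the tables. Relating delay in a network to rounds of communication follows [DHK+12, NDP11]. Simulating a circuit by peeling goes back to Anderson and Mayr [AM84].

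The obstacle is that our circuit has $n^{2-o(1)}$ gates, while the network has only $n$ nodes. The circuit is long and thin, however. We show that such a circuit can be *folded* onto few vertices without merging two edges or creating a triangle. The folding uses the arithmetic of the Ruzsa–Szemerédi construction [RS78], and it is the source of the factor $2^{O(\sqrt{\log n})}$.

We leave open whether this factor can be removed. We also note that our algorithm uses the unlimited local computation of the model to search for sparse cuts.

## 4 Gathering with Few Crossing Edges

In this section, we construct the partition. An edge is *crossing* if its endpoints are in different parts, and *internal* otherwise. A leader need not belong to its part, and a node may lead several parts.

**Theorem 4.1 (Gathering).** *Let $T$ be an integer with $n\le T\le n^2$. In $\widetilde O(T)$ rounds, whp, we can partition $V$ and choose a leader for each part so that:*

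1. *There are $\widetilde O(n^2/T)$ crossing edges. All nodes know these edges, the partition and the leaders.*
2. *Each leader knows all edges incident to its part.*
3. *Each node is within distance $R=\widetilde O(\sqrt T)$ of its leader.*
4. *In $\widetilde O(T)$ further rounds, each leader can send one word about each edge incident to its part to the endpoints of that edge.*

### 4.1 Detailed Algorithm

We first split the edges into expanders, which we call *pieces*. Each piece is summarized by its degree sequence, as in the expander hierarchy of [GRST21]. The summaries are small enough to broadcast.

A *group* $\mathcal A$ is a nonempty set of pieces. Let $K_{\mathcal A}$ be the union of its pieces, and let $\deg_{\mathcal A}(v)$ be the degree of $v$ in $K_{\mathcal A}$. The *size* of a group and the *overlap* of two groups are
$$\mathrm{size}(\mathcal A)=\sum_{X\in\mathcal A}|V(X)|,\qquad \omega(\mathcal A_1,\mathcal A_2)=\sum_{v\in V}\min\{\deg_{\mathcal A_1}(v),\deg_{\mathcal A_2}(v)\}.$$
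Let $h=n/T\le1$. All nodes break ties by the same rule.

> **Algorithm 1: Gathering**
>
> 1. Apply Theorem 2.3 to the edges not yet covered, $L=O(\log n)$ times, until every edge is in exactly one piece. Each vertex is in at most $L$ pieces.
> 2. Broadcast $\deg_X(v)$ for every piece $X$ and every $v\in V(X)$.
> 3. Start with one group that contains all pieces. While some group can be split into groups $\mathcal A_1,\mathcal A_2$ with $\omega(\mathcal A_1,\mathcal A_2)<h\min\{\mathrm{size}(\mathcal A_1),\mathrm{size}(\mathcal A_2)\}$, split it.
> 4. For each final group $\mathcal A$, send all edges of $K_{\mathcal A}$ to a vertex $z_{\mathcal A}$ of maximum degree in $K_{\mathcal A}$.
> 5. The *home* of $v$ is a final group that maximizes $\deg_{\mathcal A}(v)$. The vertices with home $\mathcal A$ form a part, with leader $z_{\mathcal A}$.
> 6. An edge of $K_{\mathcal A}$ is *exposed* if one of its endpoints has a home other than $\mathcal A$. Broadcast all exposed edges.

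Steps 1 and 2 take $\widetilde O(n)$ rounds, including naming the pieces by flooding. Steps 3 and 5 depend only on the broadcast data, so every node performs them locally. Step 4 is implemented in Section 4.3.

### 4.2 Structural Guarantees

**Lemma 4.2.** *There are $\widetilde O(n^2/T)$ exposed edges.*

*Proof.* When a group is split, charge $h$ to every pair $(v,X)$ with $v\in V(X)$ and $X$ in the group of smaller size. These charges cover the overlap of the split. There are at most $nL$ pairs, and each is charged at most $\log_2(nL)$ times. Hence the total overlap is at most $hnL\log_2(nL)=\widetilde O(n^2/T)$.

Fix $v$, and follow the splits, always moving to the group in which $v$ has larger degree. At each split, the degree of $v$ drops by exactly its contribution to the overlap. Its home has degree at least that of the final group reached in this way. So the total overlap is at least $\sum_v(\deg_G(v)-\deg_{\mathrm{home}(v)}(v))$, and every exposed edge is counted in this sum. ∎

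For the next three lemmas, fix a final group $\mathcal A$. Write $K=K_{\mathcal A}$ and $z=z_{\mathcal A}$, and let $\eta=\phi h/2$.

**Lemma 4.3 (Edge Expansion).** *Every $S\subseteq V(K)$ satisfies $e_K(S)\ge\eta\min\{|S|,|\bar S|\}$.*

*Proof.* Let $s=\min\{|S|,|\bar S|\}>0$. Put a piece $X$ in $\mathcal A_1$ if at least half of its volume lies in $S$, and in $\mathcal A_2$ otherwise. Define
$$\mu=\sum_{v\in S}\deg_{\mathcal A_2}(v)+\sum_{v\in\bar S}\deg_{\mathcal A_1}(v).$$
Each piece contributes its smaller side to $\mu$. Since the pieces are edge-disjoint $\phi$-expanders, $e_K(S)\ge\phi\mu$. It suffices to prove $\mu\ge hs/2$.

This is immediate if $\mu\ge s/2$, so assume otherwise. Every vertex of $S$ either lies in a piece of $\mathcal A_1$ or contributes to $\mu$. Thus $\mathrm{size}(\mathcal A_1)\ge|S|-\mu>s/2$, and likewise $\mathrm{size}(\mathcal A_2)>s/2$. Since Step 3 did not split $\mathcal A$, we get $\mu\ge\omega(\mathcal A_1,\mathcal A_2)\ge hs/2$. ∎

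The next lemma shows that no cut prevents the edges of $K$ from reaching $z$. It uses the fact that $K$ is simple.

**Lemma 4.4 (Cut Condition).** *Let $C=\lceil 2n/\eta\rceil=\widetilde O(T)$. Every $S\subseteq V(K)\setminus\{z\}$ satisfies $\mathrm{vol}_K(S)\le C\,e_K(S)$.*

*Proof.* Let $\Delta=\deg_K(z)\le n$, so that $\mathrm{vol}_K(S)\le\Delta|S|$. If $|S|\le|\bar S|$, then $e_K(S)\ge\eta|S|\ge\eta\,\mathrm{vol}_K(S)/n$.

Otherwise, we claim that $e_K(S)\ge\eta\Delta/2$. If $|\bar S|\ge\Delta/2$, this follows from Lemma 4.3. If $|\bar S|<\Delta/2$, then $z$ alone has more than $\Delta/2$ neighbors in $S$. The lemma follows because $\mathrm{vol}_K(S)\le\Delta n$. ∎

The diameter bound is a layer-counting argument in the style of [ET75].

**Lemma 4.5 (Diameter).** *The diameter of $K$ is $O(\sqrt{n/\eta})=\widetilde O(\sqrt T)$.*

*Proof.* Fix a vertex of $K$. Let $l_i$ be the number of vertices at distance exactly $i$ from it, and let $b_i=l_0+\dots+l_i$. Suppose that $i\ge1$ and $b_i\le|V(K)|/2$. At most $l_il_{i+1}$ edges leave the ball of radius $i$, so $l_il_{i+1}\ge\eta b_i\ge\eta b_{i-1}$. Therefore
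$$b_{i+1}=b_{i-1}+l_i+l_{i+1}\ge b_{i-1}+2\sqrt{\eta b_{i-1}}\ge\left(\sqrt{b_{i-1}}+\sqrt\eta/2\right)^2 .$$
Hence a ball of radius $O(\sqrt{n/\eta})$ contains more than half of $V(K)$. Any two such balls intersect. ∎

### 4.3 Routing

**Lemma 4.6.** *Whp, Step 4 can be carried out for all groups in $\widetilde O(T)$ rounds. In the same time, $z_{\mathcal A}$ can send a one-word reply to both endpoints of each edge of $K_{\mathcal A}$.*

*Proof.* Different pieces, and hence different groups, have disjoint edges. They can therefore work simultaneously. We proceed in three steps.

*Collecting each piece.* Let the *center* of a piece $X$ be a vertex of maximum degree in $X$. Each $v\in V(X)$ creates one token for each of its edges in $X$. The tokens perform independent lazy random walks in $X$ until they reach the center.

By Lemma 2.4, in each period of $O(\phi^{-2}\log n)$ steps a token reaches the center with probability at least $1/(2n)$. So whp all tokens arrive within $\widetilde O(n)$ steps. The initial placement is proportional to the stationary distribution, so the expected number of tokens that cross an edge in one step is at most $1$. By a Chernoff bound, whp each step takes $O(\log n)$ rounds. Nodes record all moves, so the center can reply to each token by reversing them.

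*Computing a flow.* Give each $v\ne z$ in $K$ a supply of $\deg_K(v)$, and let $z$ be the only sink. By Lemmas 2.5 and 4.4, these supplies can be routed in $K$ with capacity $C$ on each edge.

Consider the bipartite graph on $V(K)\cup\mathcal A$ that joins each piece $X$ to each $v\in V(X)$ with capacity $C\deg_X(v)$. The supplies can be routed in this graph too: send from $v$ to $X$ the net flow that leaves $v$ along the edges of $X$. All nodes know this bipartite graph, so they all compute the same acyclic integral flow in it.

Let $b_X(v)$ be the signed flow from $v$ to $X$. These values sum to zero over $v\in V(X)$. For every $S\subseteq V(X)$,
$$|b_X(S)|\le C\min\{\mathrm{vol}_X(S),\mathrm{vol}_X(\bar S)\}\le (C/\phi)\,e_X(S).$$
By Lemma 2.5, the center of $X$ can compute an acyclic flow in $X$ with supplies $b_X$ and capacity $\lceil C/\phi\rceil$. It sends the value on each edge to the endpoints of that edge.

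We now combine these flows. Give each vertex $v$ a copy $v_X$ for each piece $X$ containing it, and place the flow of $X$ on its copies. Send $b_X(v)$ from $v$ to $v_X$, reversing the arc if this value is negative. The result is a flow $f$ from the supplies to $z$.

The flow $f$ is acyclic, because a cycle would either lie within one piece or give a cycle in the bipartite flow. It has at most $n(L+1)$ nodes, so this also bounds the length of its paths.

*Sending the edges.* Each $v\ne z$ creates one token for each of its edges in $K$. A token starts at a uniformly random step in $\{1,\dots,T\}$. At each step, it takes an outgoing arc chosen with probability proportional to $f$, until it reaches $z$.

By induction in topological order, the expected number of tokens that use an arc $a$ is $f(a)$. A token uses an arc at most once, and its start time is independent of its path. So the expected number of tokens that cross a given network edge at a given step is at most $\lceil C/\phi\rceil/T=\mathrm{polylog}(n)$. The tokens are independent, so whp each step takes $\mathrm{polylog}(n)$ rounds. All tokens arrive within $T+n(L+1)$ steps. Replies again reverse the recorded moves. ∎

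*Proof of Theorem 4.1.* By Lemma 4.2, Step 6 takes $\widetilde O(n)$ rounds. Every crossing edge is exposed, which gives property 1. An edge that is not exposed belongs to the home group of both its endpoints, which gives property 2. A vertex with home $\mathcal A$ lies in $K_{\mathcal A}$, so property 3 follows from Lemma 4.5. For property 4, we use the replies of Lemma 4.6 for edges that are not exposed, and a broadcast for exposed edges. ∎

## 5 Distributed Truss Decomposition

In this section, we prove Theorem 3.1. We begin by running Algorithm 1. Two parts are *adjacent* if a crossing edge joins them. Leaders communicate by *posting* words, and a post must reach the leaders of all adjacent parts.

### 5.1 Detailed Algorithm

We determine all truss numbers together, one bit at a time. Let $q=\lceil\log_2n\rceil$, so that $\tau(e)<2^q$. The algorithm has stages $j=q-1,\dots,0$.

**Invariant 1.** *At the start of stage $j$, each edge $e$ has a value $a(e)$ equal to $\tau(e)$ rounded down to a multiple of $2^{j+1}$. Each leader knows this value for all edges incident to its part and for all crossing edges.*

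Initially $a(e)=0$. In stage $j$, let $k(e)=a(e)+2^j$. No edge is removed at the start of a stage. A triangle $\{e,f,g\}$ ***supports*** $e$ if each of $f$ and $g$ either has a larger value of $a$ than $e$, or has the same value and has not been removed. The *support* of $e$ is the number of triangles that support it. The stage removes edges $e$ whose support is below $k(e)$.

Each leader counts supporting triangles according to the removals that it knows about. For an internal edge, the leader of its part counts all triangles.

For a crossing edge $e=uv$, let $u\in P$ and $v\in Q$, where $P$ precedes $Q$ in a fixed order of the parts. The leader of $Q$ maintains the count $\beta$ of supporting triangles $uvw$ with $w\in Q$. The leader of $P$ maintains the count $\alpha$ of those with $w\notin Q$. It can do so because $uw$ is incident to $P$, and $vw$ is a crossing edge whose removal will be posted by the leader of $Q$.

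The two leaders must detect when $\alpha+\beta<k(e)$. They use the halving technique from distributed threshold monitoring [CMY11]. Assadi et al. [AGL+24] use a similar idea for $k$-cores in two-party communication.

> **Algorithm 2: Stage $j$**
>
> 1. Remove an internal edge $e$ as soon as its count is below $k(e)$.
> 2. For each crossing edge $e$, its two leaders post their initial counts $\alpha_0$ and $\beta_0$. For $i=0,1,\dots$, once a leader knows both $\alpha_i$ and $\beta_i$, it computes $s_i=\alpha_i+\beta_i-k(e)$.
>    - If $s_i<0$, it removes $e$, posts the removal, and stops handling $e$.
>    - Otherwise, the leader of $P$ waits until $\alpha<\alpha_i-s_i/2$ or it receives $\beta_{i+1}$. It then posts its current count as $\alpha_{i+1}$. The leader of $Q$ acts symmetrically.
> 3. When all posts have been delivered and no rule applies, add $2^j$ to $a(e)$ for every edge that was not removed. Broadcast the values of the crossing edges.

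### 5.2 Correctness Guarantees

We regard an edge as removed as soon as one leader has removed it.

**Lemma 5.1.** *Algorithm 2 removes an edge $e$ only if its support is below $k(e)$. At Step 3, every remaining edge $e$ has support at least $k(e)$.*

*Proof.* Support never increases during a stage, and a leader can only be unaware of removals. So every count, whether current or posted earlier, is an upper bound on the true number of triangles in question. This proves the first claim.

At Step 3, both leaders of a removed crossing edge have seen the same negative $s_i$. Both have therefore removed it and posted the removal, and all counts are exact. The second claim follows for internal edges. For a remaining crossing edge, both leaders are waiting with the same $s_i\ge0$. Hence $\alpha+\beta\ge\alpha_i+\beta_i-s_i=k(e)$. ∎

**Lemma 5.2.** *An edge $e$ remains at Step 3 if and only if $\tau(e)\ge k(e)$. In particular, Invariant 1 is preserved, and $a=\tau$ after the last stage.*

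*Proof.* Suppose for contradiction that $e$ is the first removed edge with $\tau(e)\ge k(e)$. It lies in at least $k(e)$ triangles of the $k(e)$-truss. Every other edge $f$ of these triangles has $\tau(f)\ge k(e)$, and so $a(f)\ge a(e)$. If $a(f)=a(e)$, then $\tau(f)\ge k(f)$, so $f$ has not been removed. All these triangles therefore support $e$, contradicting Lemma 5.1.

Conversely, fix a multiple $a_0$ of $2^{j+1}$. Let $F$ consist of the remaining edges with $a(e)=a_0$, together with all edges with $a(e)>a_0$. The latter edges form the $(a_0+2^{j+1})$-truss. By Lemma 5.1, each of the former lies in at least $a_0+2^j$ triangles of $F$. Thus $F$ is contained in the $(a_0+2^j)$-truss. ∎

### 5.3 Complexity Measures

**Lemma 5.3.** *Each stage creates $\widetilde O(n^2/T)$ posts.*

*Proof.* Fix a crossing edge. The earlier of the posts $\alpha_{i+1}$ and $\beta_{i+1}$ is caused by a drop of more than $s_i/2$ in that leader's own count. Counts never increase, so $s_{i+1}<s_i/2$. The $s_i$ are integers and $s_0<n$, so the edge causes $O(\log n)$ posts. The lemma follows from property 1 of Theorem 4.1. ∎

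By property 3, the leaders of adjacent parts are within distance $\Lambda=\min\{2R+1,\hat D\}$ of each other.

**Lemma 5.4.** *A stage that creates at most $M$ posts reaches Step 3 within $O((M+1)\Lambda)$ rounds.*

*Proof.* Give the posts distinct identifiers, and work in phases of $2\Lambda$ rounds. At the start of a phase, each node offers its oldest unmarked post, if it has one. In each round, every node forwards the post with the largest identifier that it has seen in this phase. After $\Lambda$ rounds, each leader accepts the post that it holds, ignoring repeats and posts from nonadjacent parts. After $2\Lambda$ rounds, a node that still holds its own post marks it.

A marked post was the largest one offered within distance $2\Lambda$ of its origin. So every node within distance $\Lambda$ of the origin held it after $\Lambda$ rounds. Thus marked posts have been delivered, and each leader's posts arrive in order.

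The largest post offered in a phase is always marked. Once a phase begins with no unmarked post, nothing more can happen. Hence $M+1$ phases suffice. ∎

*Proof of Theorem 3.1.* Correctness follows from Lemma 5.2. In each stage, the leaders wait for the number of rounds given by Lemmas 5.3 and 5.4, and then perform Step 3 in $\widetilde O(n)$ rounds. At the end, they distribute the truss numbers using property 4. The total number of rounds is
$$\widetilde O\!\left(T+\frac{n^2}{T}\min\{D,\sqrt T\}\right).$$
Taking $T=\lceil\min\{n\hat D^{1/2},\,n^{4/3}\}\rceil$ proves the theorem. ∎

## 6 Lower Bound

In this section, we prove Theorem 3.2. We define a communication problem, compute it with a thin circuit, and simulate the circuit by peeling. We then fold the resulting graph into a network.

### 6.1 A Hard Communication Problem

We use a layered version of pointer chasing [NW93]. Let $N\ge8$ be a power of two, and let $f_1,\dots,f_r$ be permutations of $\{0,\dots,N-1\}$. Their tables form a string $z$ of $p=rN\log_2N$ bits. Set $x_0=0$ and $x_t=f_t(x_{t-1})$. The *answer* is the parity of $x_r$.

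**Lemma 6.1.** *On independent uniformly random permutations, a parallel decision tree of depth at most $r/40$ and query complexity $Q\le rN/1000$ finds the answer with probability at most $0.61$.*

*Proof.* We may assume that the tree is deterministic and that each query reveals a whole table entry. After each round, we also reveal in full every table in which at least $N/8$ entries have been queried. At most $8Q/N$ tables are revealed in this way.

The *frontier* is the largest $t$ for which the entries $f_1(x_0),\dots,f_t(x_{t-1})$ are all known. Suppose that the frontier is $t<r$ between two rounds. Then fewer than $N/8$ entries of $f_{t+1}$ are known. Conditioned on the known entries and on all the other permutations, $x_{t+1}$ is uniform on a set of more than $7N/8$ values. The later maps are bijections, so the same holds for every $x_s$ with $s>t$.

Call a query *lucky* if it asks for $f_s(x_{s-1})$ in a round that starts with frontier at most $s-2$. By the previous paragraph, each query is lucky with probability at most $8/(7N)$.

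Each entry $f_s(x_{s-1})$ that becomes known is learned from a fully revealed table, from a lucky query, or in a round that starts with frontier exactly $s-1$. The last case occurs for at most one $s$ per round. So the expected final frontier is at most
$$\frac r{40}+\frac{8Q}{N}+\frac{8Q}{7N}<0.035\,r .$$
Thus the frontier reaches $r$ with probability below $0.035$. If it does not, the parity of $x_r$ takes each value with conditional probability at most $4/7$. Finally, $0.035+4/7<0.61$. ∎

In the communication problem $\mathrm{PC}_{r,N}$, Alice and Bob each hold $p$ blocks of $b=\lceil c_0\log p\rceil$ bits. They are promised that the string $z$ of blockwise inner products describes $r$ permutations, and they must output the answer. Theorem 2.6 and Lemma 6.1 immediately give the following.

**Corollary 6.2.** *There is a constant $\gamma>0$ such that, for large $r$, no public-coin protocol with at most $r/40$ messages and $\gamma rN$ bits solves $\mathrm{PC}_{r,N}$ with probability at least $2/3$.*

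### 6.2 From a Circuit to a Truss

Assume that $r,N\le n^2$, and let $\ell\ge1$ be an integer.

**The circuit.** We compute the answer with a leveled circuit, in which every wire goes from one level to the next. A *source* is a gate without incoming wires. It holds a constant, an input bit, or the negation of an input bit, and it may appear on any level. For each $t$, the circuit has the following sections.

- An *Alice section* receives $x_{t-1}$. It scans Alice's shares of the $N$ entries of $f_t$, compares each index with $x_{t-1}$, and keeps the matching share. It outputs that share and $x_{t-1}$.
- A *forward section* copies these bits through $\ell$ levels.
- A *Bob section* finds Bob's matching share in the same way, and takes inner products to obtain $x_t$.
- If $t<r$, a *backward section* copies $x_t$ through $\ell$ levels.

We call the Alice and Bob sections *side sections*. Each has $N\,\mathrm{polylog}(n)$ levels and contains input bits of its owner only. Every level has $\mathrm{polylog}(n)$ gates. We make the circuit monotone by carrying each bit together with its negation. We may assume that fan-in and fan-out are at most $2$. The output gate is in the last Bob section.

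For an integer $\nu$ to be chosen later, cut each side section into *blocks* of at most $\nu$ levels. Each forward or backward section is a single block. Between any two consecutive blocks, insert a *junction* of three copying levels, and regard it as part of the adjacent side section.

**A threshold graph.** We turn the circuit into an undirected graph $\Gamma$ with thresholds $\theta$. A vertex $v$ *fires* once at least $\theta(v)$ of its neighbors have fired.

The gates are vertices of $\Gamma$. An AND gate has threshold $2$, and an OR or copying gate has threshold $1$. A source has threshold $0$ if its value is $1$, and threshold $1$ otherwise. Each wire from $g$ to $g'$ is replaced by three vertices $d,d',d''$, with thresholds $1,1,2$ and edges
$$gd,\quad gd',\quad dd'',\quad d'd'',\quad d''g'.$$

None of $d,d',d''$ can fire before $g$, and all three fire once $g$ does. So the only neighbors of a gate that can fire before it are the vertices $d''$ of its incoming wires. By induction on the level, a gate fires if and only if its value is $1$. The graph $\Gamma$ is triangle-free. Its degrees are at most $6$, and at most $4$ at sources.

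**The truss graph.** To *anchor* an edge, add $k$ new vertices that form a clique $K_{k+2}$ with its endpoints. An anchored edge is always in the $k$-truss. To add a *prop* to an edge $uv$, add a new vertex adjacent to $u$ and $v$, and anchor both new edges.

We build a graph $F$ as follows.

- For each vertex $v$ of $\Gamma$, add a *key edge* $v^1v^2$ on two new vertices.
- For each edge $uv$ of $\Gamma$, add a *link* $u^1v^1$ and two anchored edges $u^1v^2$ and $u^2v^1$.
- Add $k-2$ props to each link.
- Add $k-1+\theta(v)-\deg_\Gamma(v)$ props to the key edge of $v$. This number is nonnegative because $k\ge6$.

To keep the vertex set independent of the input, we build every source as if its threshold were $1$. Call the resulting graph $F^+$. To obtain $F$, we delete one edge of one prop at each source of value $1$. This destroys exactly one triangle on that source's key edge. It also damages the clique that anchored the deleted edge, but no other edge depends on that clique.

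**Lemma 6.3.** *The key edge of the output gate is in the $k$-truss of $F$ if and only if the answer is $0$.*

*Proof.* Since $\Gamma$ is triangle-free, the only triangles outside the props and anchoring cliques are $u^1u^2v^1$ and $u^1v^1v^2$, for edges $uv$ of $\Gamma$. Each consists of a key edge, a link and an anchored edge. Intact props are never destroyed.

A link starts in exactly $k$ triangles, so it can be peeled precisely when one of its two key edges has been peeled. The key edge of $v$ starts in $k-1+\theta(v)$ triangles. While it is present, it loses one triangle for each neighbor of $v$ whose key edge is peeled, once the link between them is peeled too. It is therefore peeled if and only if $v$ fires. ∎

The vertices of $F^+$ that come from one level of the circuit, and from the wires entering that level, form a *column*. Each column has at most $w=\mathrm{polylog}(n)$ vertices. Every edge lies within one column or joins two consecutive columns. The graph $F^+$ has bounded degree, so it has a proper coloring $\chi$ with colors $1,\dots,\chi_0$, for a constant $\chi_0$.

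### 6.3 Folding

Assume that $r\le\nu$ and that the side sections had at most $\nu^2$ levels in total before the junctions were inserted. Then there are at most $3\nu$ side blocks, and $O(\nu w)$ vertices in junctions.

Assign a *layer* $\lambda(v)$ to each vertex of $F^+$. The Alice sections are in layer $0$, and the Bob sections are in layer $\ell+1$. The $i$-th column of a forward section is in layer $i$, and that of a backward section is in layer $\ell+1-i$.

Each vertex $v$ of a block also receives a *slope* $\sigma(v)$ and a *position* $\pi(v)$.

- **Side blocks.** Give the side blocks distinct slopes from a Behrend set $\Sigma$ of size $3\nu$. Within each block, number the vertices $1,2,\dots$, column by column. These numbers are the positions.
- **Other blocks.** Let $s=\lceil\sqrt{2r}\rceil$, and let $\Sigma'$ be a Behrend set of size $s$. Give the forward and backward blocks distinct pairs $(y,\sigma)\in\{0,\dots,s-1\}\times\Sigma'$. In the block with pair $(y,\sigma)$, the $i$-th vertex of each column has slope $\sigma$ and position $yw+i$.

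The triple $(\lambda(v),\sigma(v),\pi(v))$ determines $v$. Call two block vertices *close* if they have the same slope and their positions differ by less than $2w$. Two block vertices that are adjacent, or that lie in the same column, are close.

Define the *folding map* on block vertices by
$$\psi(v)=\bigl(\lambda(v),\ \chi(v),\ \pi(v)+8w\,\chi(v)\,\sigma(v)\bigr).$$
On junction vertices, let $\psi(v)=v$. Let $\psi(F^+)$ be the graph with edges $\psi(u)\psi(v)$ for $uv\in E(F^+)$. It has no loops, because $\chi$ is proper.

**Lemma 6.4 (Folding).** *The map $\psi$ is a bijection from the edges of $F^+$ to the edges of $\psi(F^+)$. Every triangle of $\psi(F^+)$ is the image of a triangle of $F^+$.*

*Proof.* We use two observations.

(a) The map $\psi$ is injective on the vertices of any one slope. Indeed, the image and the slope determine the layer and the position.

(b) Let $u,v$ be close, let $u',v'$ be close, and suppose that $\chi(u)\ne\chi(v)$. If $\psi(u)=\psi(u')$ and $\psi(v)=\psi(v')$, then $u=u'$ and $v=v'$. To see this, subtract third coordinates to get
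$$8w\,(\chi(v)-\chi(u))\,(\sigma(u)-\sigma(u'))=(\pi(v')-\pi(u'))-(\pi(v)-\pi(u)).$$
The right side has absolute value below $4w$. So $\sigma(u)=\sigma(u')$, and (a) applies.

By (b), distinct edges inside blocks have distinct images. The block neighbors of a junction vertex lie in one column, so by (a) its edges also have distinct images. This proves the first claim.

Now take a triangle of $\psi(F^+)$, and consider how many junction vertices it has.

*No junction vertex.* Its vertices have distinct colors $\chi_1<\chi_2<\chi_3$. Let $\sigma_{ij}$ be the slope of the edge that maps to the side with colors $\chi_i,\chi_j$. The layers show that these three slopes all come from $\Sigma$ or all come from $\Sigma'$. The differences of third coordinates around the triangle sum to zero, and the positions contribute less than $6w$ to this sum in absolute value. Hence
$$(\chi_2-\chi_1)\,\sigma_{12}+(\chi_3-\chi_2)\,\sigma_{23}=(\chi_3-\chi_1)\,\sigma_{13}.$$
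By Lemma 2.7, the three slopes are equal. By (a), the three edges form a triangle in $F^+$.

*One junction vertex.* Its two sides come from edges to vertices $u,v$ in one column, so $u$ and $v$ are close. The third side comes from an edge $u'v'$ with the same images as $u,v$, so $\chi(u)\neq\chi(v)$. By (b), this edge is $uv$.

*Two junction vertices.* They are adjacent, and both have block neighbors. A junction has three columns, and its middle column has no block neighbors. So both vertices lie in the same end column, and their block neighbors have the same slope. By (a), the third vertex comes from a common neighbor.

The case of three junction vertices is immediate. ∎

The same conclusions hold for the subgraph $F$. Since trusses depend only on which edges form triangles, the $k$-truss of $\psi(F)$ is the image of the $k$-truss of $F$.

**The network.** Start with the vertices of $\psi(F^+)$ and the edges of $\psi(F)$. Add a path $h_0h_1\cdots h_{\ell+1}$. Join every vertex of layer $i$ to $h_i$ by a new path of length $2$, and put $h_i$ and the new middle vertices in layer $i$. None of the new edges lies in a triangle. The resulting network has the following properties.

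- Its diameter is at most $\ell+5$.
- Every edge lies within one layer or joins two consecutive layers.
- There are $O(rw^2)$ edges between layers $0$ and $1$, and likewise between layers $\ell$ and $\ell+1$.
- Alice's input affects only edges within layer $0$, and Bob's input affects only edges within layer $\ell+1$.

By Lemma 2.7, the third coordinate of $\psi$ is at most $\nu\,2^{O(\sqrt{\log n})}$ in layers $0$ and $\ell+1$. In each other layer it is at most $\sqrt r\,2^{O(\sqrt{\log n})}$. The number of nodes is therefore at most
$$(\nu+\ell\sqrt r)\,2^{O(\sqrt{\log n})}.\tag{1}$$

### 6.4 The Reduction

**Lemma 6.5.** *A $t$-round algorithm that computes the $k$-truss of this network gives a public-coin protocol for $\mathrm{PC}_{r,N}$ with the same success probability. The protocol has at most $2\lceil t/\ell\rceil+1$ messages and $O((t+\ell)\,rw^2\log n)$ bits.*

*Proof.* The public coins supply all the randomness of the nodes. Alice knows the initial states of layers $0,\dots,\ell$, and Bob knows those of layers $1,\dots,\ell+1$.

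Suppose that Alice knows every message sent from layer $\ell+1$ to layer $\ell$ in the first $t'$ rounds. The state of a layer after a round depends only on that layer and its neighboring layers before the round. By induction, she can simulate each layer $i\le\ell$ through round $t'+\ell-i$. In particular, she can simulate layer $0$ through round $t'+\ell$. The symmetric statement holds for Bob.

Thus, with one message each, the players can exchange everything that their end layers send into the corridor during the next $\ell$ rounds. Each such message has $O(\ell rw^2\log n)$ bits. After $\lceil t/\ell\rceil$ exchanges, Bob knows whether the key edge of the output gate is in the $k$-truss. By Lemmas 6.3 and 6.4, this determines the answer, and he announces it. ∎

*Proof of Theorem 3.2.* Let $c_1$ and $c_2$ be sufficiently large constants, and set
$$\nu=\left\lfloor n/2^{c_1\sqrt{\log n}}\right\rfloor,\qquad Z=(\log n)^{c_2},\qquad \ell=\min\{D-5,\lfloor\nu^{2/3}\rfloor\},\qquad r=\left\lfloor\frac{\nu}{Z\sqrt\ell}\right\rfloor .$$
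Let $N$ be the smallest power of two that is at least $Zr\ell$. Then $r$ tends to infinity with $n$, and $r,N\le n^2$. The polylogarithmic factors in Section 6.2 therefore do not depend on $c_2$.

We first check that the network fits. We have $rN\le 2Zr^2\ell\le2\nu^2/Z$, so the side sections have at most $\nu^2$ levels when $c_2$ is large. We also have $r\le\nu$ and $\ell\sqrt r\le\ell^{3/4}\sqrt\nu\le\nu$. By (1), the network has at most $n$ nodes when $c_1$ is large. We attach leaves to $h_0$, in layer $0$, until it has exactly $n$ nodes. Its diameter is at most $\ell+5\le D$.

Suppose that an algorithm computes the $k$-truss with probability at least $2/3$ in $t\le r\ell/200$ rounds. Lemma 6.5 gives a protocol with at most $r/100+3\le r/40$ messages and $O(r^2\ell w^2\log n)$ bits. Since $rN\ge Zr^2\ell$, this is at most $\gamma rN$ bits when $c_2$ is large. This contradicts Corollary 6.2. Hence
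$$t>\frac{r\ell}{200}=\Omega\!\left(\frac{\nu\sqrt\ell}{Z}\right)\ge\frac{\min\{n\sqrt D,\,n^{4/3}\}}{2^{O(\sqrt{\log n})}}.\qquad∎$$

## Appendix A. Proof of Behrend's Lemma

*Proof of Lemma 2.7.* Let $d=\max\{3,\lceil\sqrt{\log s}\rceil\}$ and $M=\lceil(ds)^{1/(d-2)}\rceil$. The vectors in $\{0,\dots,M-1\}^d$ have at most $dM^2$ different squared lengths. So at least $M^{d-2}/d\ge s$ of them lie on one sphere centered at the origin. Read $s$ of these vectors as integers in base $2\chi_0M$. Each is below $(2\chi_0M)^d=s\,2^{O(\sqrt{\log s})}$.

The equation $i\sigma+j\sigma'=(i+j)\sigma''$ involves no carries, so it also holds for the vectors. It then expresses one point of the sphere as a convex combination of two points of the sphere with positive coefficients. By strict convexity, all three points are equal. ∎
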